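\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\ind}{\mathrm{c\mbox{-}Ind}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\supp}{\mathrm{supp}}

\title{Compact induction of cuspidal representations of groups acting on cube complexes and buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $G$ be a totally disconnected locally compact group acting properly on a finite-dimensional $\mathrm{CAT}(0)$ cube complex. Suppose that some open normal subgroup of $G$ never moves a hyperplane to one which crosses it. We prove that every irreducible cuspidal representation of $G$ is compactly induced from the stabilizer of a cube. This applies to all closed automorphism groups of products of locally finite trees and of locally finite right-angled buildings, in every dimension. For an arbitrary building, it reduces the problem of compact induction to residues of $2$-spherical type. The proof rests on the fact that the inducing data of an irreducible representation over a product of trees form a median graph.
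\end{abstract}

\section*{Introduction}

Let $G$ be a totally disconnected locally compact group and let $\pi$ be an irreducible admissible representation of $G$ whose matrix coefficients are compactly supported modulo the centre. Any classification of such representations by types has to answer two questions. Is $\pi$ induced from an open subgroup which is compact modulo the centre? And how are two inducing data for $\pi$ related?

For the unramified group $U(2,2)$, Miyauchi \cite[\S 3]{Mi} treated both questions for the strata of non-integral level with compact centralizer. For reductive $p$-adic groups in general, the first question was studied by Bushnell--Kutzko \cite{BK}, Yu \cite{Yu}, Stevens \cite{St} and Fintzen \cite{Fi}, among others, and both have now been settled by Nie \cite{Nie}. All of these works use root subgroups and their filtrations.

Weissman \cite{We} found that in rank one no such structure is needed: compact induction follows from the action on a tree alone. Johnson and Weissman \cite{JW} study types in the same setting. For groups with an independence property there are explicit classifications, due to Ol'shanskii \cite{Ol} for the full automorphism group of a tree and to Semal \cite{Se} for several other families. The latter include universal groups of right-angled buildings whose Weyl group is virtually free and whose local actions are $2$-transitive.

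Our aim is a theorem of Weissman's kind in every dimension. The main result, Theorem~\ref{thm:main}, says the following.

\medskip
\noindent
{\it Let $G$ act on a finite-dimensional $\mathrm{CAT}(0)$ cube complex with open stabilizers. Suppose that $G$ has an open normal subgroup no element of which moves a hyperplane to one crossing it. Then every cuspidal representation of $G$ is compactly induced from the stabilizer of a cube.}
\medskip

\noindent
No transitivity, cocompactness, independence property or root datum is assumed.

In Section~\ref{sec:tree}, we consider one tree. We give a short proof of Weissman's theorem in a form which allows infinite-dimensional inducing modules, and we show that the inducing data of a given representation are themselves the vertices of a tree. This section is preparatory and is close to \cite{We} and \cite{JW}.

In Section~\ref{sec:product}, we pass to a product of trees. A group which preserves the factors can be treated one factor at a time. The difficulty is that the outcome depends on the order of the factors, so it is in general not stable under elements which permute them. We prove that all the inducing data together form a median graph (Theorem~\ref{thm:median}). This answers the second question above: any two data are joined by a chain of elementary moves of a prescribed length. It also allows us to apply a fixed point theorem to the set of data, which gives the induction theorem for a product of trees (Theorem~\ref{thm:product}).

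In Section~\ref{sec:cusp}, we deduce the main result and apply it to buildings. For a group acting on any building of finite rank, every cuspidal representation is induced from the stabilizer of a residue of $2$-spherical type (Theorem~\ref{thm:building}). Compact induction follows for all proper actions on locally finite buildings whose Coxeter system has a flag nerve.

These results fall short of compact induction for all totally disconnected groups. We have not been able to remove the hypothesis on hyperplanes, and our method says nothing about $2$-spherical buildings. In particular, it does not reprove \cite{Nie} and adds nothing to it for connected reductive groups.

\section{Preliminaries}

In Sections 1--3, $k$ is an algebraically closed field, groups carry no topology, and representations are on $k$-vector spaces of any dimension. We call a representation $V$ of a group $\Gamma$ {\it absolutely irreducible} if it is irreducible and $\End_\Gamma(V) = k$. For a subgroup $K$ of $\Gamma$, we write $\ind_K^\Gamma W = k[\Gamma]\otimes_{k[K]} W$. For open subgroups and smooth representations this is the usual compact induction.

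\subsection{Gradings}\label{subsec:gradings}
Let $V$ be a representation of $\Gamma$ and let $\Omega$ be a $\Gamma$-set. We denote by $\Gamma_x$ the stabilizer of $x \in \Omega$.

\begin{defn}
A {\it grading} $\alpha$ of $V$ over $\Omega$ is a decomposition $V = \bigoplus_{x \in \Omega} V^\alpha_x$ such that $gV^\alpha_x = V^\alpha_{gx}$, for $g \in \Gamma$ and $x \in \Omega$. We write $p^\alpha_x$ for the projection onto $V^\alpha_x$.
\end{defn}

Each vector is killed by almost all $p^\alpha_x$, so arbitrary sums of these projections make sense. Suppose that $V$ is irreducible. Then the points $x$ with $V^\alpha_x \neq 0$ form one orbit. For such a point,
\begin{equation}\label{eq:ind}
V \simeq \ind_{\Gamma_x}^\Gamma V^\alpha_x .
\end{equation}
The representation $V^\alpha_x$ of $\Gamma_x$ is irreducible, and it is absolutely irreducible if $V$ is.

A grading can be pushed forward along a map of $\Gamma$-sets, by adding up the summands over each fibre. We say that two gradings {\it commute} if all their projections commute. Finitely many pairwise commuting gradings $\alpha_i$ over $\Omega_i$ have a product $\alpha_1 \times \cdots \times \alpha_n$ over $\prod_i \Omega_i$, whose summands are the intersections $\bigcap_i V^{\alpha_i}_{x_i}$. Conversely, any two push-forwards of one grading commute.

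In the situation of (\ref{eq:ind}), let $\Omega'$ be another $\Gamma$-set and let $V^\alpha_x = \bigoplus_{y \in \Omega'} V_{x,y}$ be a grading of the $\Gamma_x$-module $V^\alpha_x$. Setting $V_{gx,gy} = gV_{x,y}$, we get a grading of $V$ over $\Omega \times \Omega'$. Hence:
\begin{equation}\label{eq:extend}
\text{a grading of $V^\alpha_x$ over $\Omega'$ yields a grading of $V$ over $\Omega'$ commuting with $\alpha$.}
\end{equation}

\subsection{Linked pairs}
Let $\alpha$ and $\beta$ be gradings of $V$ over $\Omega$ and $\Omega'$. We say that $(x,y) \in \Omega \times \Omega'$ is {\it linked} for $(\alpha,\beta)$ if $p^\beta_y p^\alpha_x \neq 0$. The next lemma is a form of Mackey's intertwining criterion.

\begin{lem}\label{lem:orbit}
Suppose that $V$ is absolutely irreducible. Then the linked pairs for $(\alpha,\beta)$ form a single $\Gamma$-orbit. Moreover, $(x,y)$ is linked for $(\alpha,\beta)$ if and only if $(y,x)$ is linked for $(\beta,\alpha)$.
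\end{lem}
\begin{proof}
Let $O$ be the orbit of a linked pair. The operator $\varphi = \sum_{(x,y) \in O} p^\beta_y p^\alpha_x$ commutes with $\Gamma$, so it is a scalar $c$. Now $p^\beta_y \varphi\, p^\alpha_x$ equals $p^\beta_y p^\alpha_x$ if $(x,y) \in O$, and is zero otherwise. The first case gives $c = 1$. The second then shows that no pair outside $O$ is linked.

Choose $x$ with $p^\alpha_x \neq 0$. Since $p^\alpha_x = \sum_y p^\alpha_x p^\beta_y p^\alpha_x$, there is $y$ for which both $p^\beta_y p^\alpha_x$ and $p^\alpha_x p^\beta_y$ are non-zero. So the two orbits in the last assertion meet, and they coincide.
\end{proof}

\subsection{Support functions}
\begin{defn}
A {\it support function} on $V$ with values in $\Omega$ assigns to each $v \in V$ a finite subset $\supp(v)$ of $\Omega$, so that
\begin{enumerate}
\item[(i)] $\supp(v)$ is empty if and only if $v = 0$;
\item[(ii)] $\supp(av+bw) \subset \supp(v) \cup \supp(w)$, for $a, b \in k$;
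\item[(iii)] $\supp(gv) = g\,\supp(v)$, for $g \in \Gamma$.
\end{enumerate}
\end{defn}

A support function can be composed with a map of $\Gamma$-sets, and it can be restricted to a subspace stable under a subgroup. The space $H^0_c$ of an equivariant cellular sheaf, which is the object considered in \cite{We}, has an obvious support function with values in the vertices.

\subsection{Cube complexes}\label{subsec:cubes}
Trees are simplicial and need not be locally finite. Unless stated otherwise, a grading or a support function over a tree or a cube complex is one over its set of vertices, and $d$ is the distance in the $1$-skeleton.

A connected graph is {\it median} if, for any three vertices, there is a unique vertex lying on a geodesic between each two of them. A finite product of trees is median, and its medians are computed coordinatewise. We use the following standard facts.
\begin{enumerate}
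\item[(C1)] Filling in the cubes of a median graph gives a $\mathrm{CAT}(0)$ cube complex (\cite{Ch}).
\item[(C2)] A simply connected finite-dimensional cube complex whose vertex links are flag complexes is $\mathrm{CAT}(0)$ (Gromov; see \cite[II.5]{BH}).
\item[(C3)] A group acting with a bounded orbit on a finite-dimensional $\mathrm{CAT}(0)$ cube complex fixes a point (\cite[II.2.8]{BH}), and hence stabilizes a cube.
\item[(C4)] In a $\mathrm{CAT}(0)$ cube complex $X$, the distance between two vertices is the number of hyperplanes separating them. Let $\mathcal{W}$ be a set of hyperplanes no two of which cross. Identifying the vertices of $X$ which no member of $\mathcal{W}$ separates, we get the vertices of a tree $T(\mathcal{W})$, in which the distance is the number of separating members of $\mathcal{W}$ (\cite{Sa}, \cite[\S 2.3]{CS}).
\end{enumerate}

\section{Gradings over a tree}\label{sec:tree}
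In this section, $\Gamma$ acts on a tree $T$ without inversions, and $V$ is a representation of $\Gamma$ which has a support function with values in $T$.

\subsection{Existence}
The following is Weissman's theorem \cite{We}, without his finiteness hypothesis on stalks. We shall apply it to subgroups whose vertex stabilizers are far from compact. The choice of a smallest support goes back to \cite{Ol}.

\begin{prop}\label{prop:exist}
If $V$ is irreducible, then $V$ has a grading over $T$.
\end{prop}
\begin{proof}
We work in the metric realization $|T|$, with edges of length $1$. Let $T'$ be the set of vertices and midpoints of edges. The smallest closed ball containing a finite non-empty set of vertices has its centre in $T'$ and its radius in $\frac12\Z$. Let $R$ be the least radius which occurs in this way for $\supp(v)$, $v \neq 0$. For $c \in T'$, put
\[
V_c = \{ v \in V \ |\ d(c,a) \leq R \text{ for all } a \in \supp(v)\}.
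\]
These subspaces are permuted by $\Gamma$ and are not all zero, so their sum is $V$.

Suppose that the sum is not direct. Then $\sum_{c \in C} v_c = 0$, where $C$ is finite, $|C| \geq 2$ and $0 \neq v_c \in V_c$. Choose $c \in C$ which is a leaf of the convex hull of $C$. The other points of $C$ lie in one component $D$ of $|T| \setminus \{c\}$, at distance at least $1/2$ from $c$. Let $c_1$ be the point of $D$ at distance $1/4$ from $c$, and let $a \in \supp(v_c)$.

If $a \in D$, then $d(c_1,a) = d(c,a) - 1/4 \leq R - 1/4$. If $a \notin D$, we use the fact that $a \in \supp(v_{c'})$ for some $c' \neq c$ in $C$. Then
\[
R \geq d(c',a) = d(c',c) + d(c,a) \geq 1/2 + d(c,a),
\]
and again $d(c_1,a) \leq R - 1/4$. This contradicts the minimality of $R$.

We have obtained a grading over $T'$. Since there are no inversions, we can send each midpoint equivariantly to an end of its edge and push the grading forward.
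\end{proof}

\begin{cor}\label{cor:commute}
Suppose that $V$ is irreducible, and let $\delta$ be a grading of $V$ over any $\Gamma$-set. Then $V$ has a grading over $T$ which commutes with $\delta$.
\end{cor}
\begin{proof}
Apply Proposition~\ref{prop:exist} to a non-zero summand $V^\delta_x$ and the group $\Gamma_x$, and use (\ref{eq:extend}).
\end{proof}

\subsection{The tree of gradings}
Assume now that $V$ is absolutely irreducible, and let $Y(T)$ be the set of its gradings over $T$. For $\alpha, \beta \in Y(T)$, Lemma~\ref{lem:orbit} allows us to define
\[
d(\alpha,\beta) = d(x,y), \quad \text{where $(x,y)$ is any linked pair for $(\alpha,\beta)$},
\]
and shows that $d$ is symmetric. If $d(\alpha,\beta) = 0$, then $V^\alpha_x \subset V^\beta_x$ for all $x$, so $\alpha = \beta$. From $p^\gamma_z p^\alpha_x = \sum_y p^\gamma_z p^\beta_y p^\alpha_x$, we get
\begin{equation}\label{eq:triangle}
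d(\alpha,\gamma) \leq d(\alpha,\beta) + d(\beta,\gamma), \quad
d(\alpha,\gamma) \equiv d(\alpha,\beta) + d(\beta,\gamma) \pmod 2.
\end{equation}

\begin{lem}\label{lem:step}
Let $\alpha, \beta \in Y(T)$ satisfy $r = d(\alpha,\beta) \geq 1$. There is a unique $\alpha' \in Y(T)$ such that $d(\alpha,\alpha') = 1$ and $d(\alpha',\beta) = r-1$. It commutes with $\alpha$, and with every grading which commutes with both $\alpha$ and $\beta$.
\end{lem}
\begin{proof}
For an oriented edge $e = (x,x')$, let $T_e$ be the set of vertices nearer to $x'$ than to $x$, and put $q_e = \sum_{y \in T_e} p^\beta_y$. Let $v \in V^\alpha_x$. Its $\beta$-components lie at distance $r \geq 1$ from $x$, so $v = \sum_e q_e v$, where $e$ runs over the edges with origin $x$.

We claim that $q_e v \in V^\alpha_x$. The $\beta$-components of $q_e v$ lie at vertices $y \in T_e$ with $d(x,y) = r$. A vertex at distance $r$ from such a $y$ belongs to $T_e \cup \{x\}$. Hence all $\alpha$-components of $q_e v$ lie in $T_e \cup \{x\}$. The sets $T_e$ are disjoint and do not contain $x$. So, for $z \in T_e$, we have $p^\alpha_z q_e v = p^\alpha_z v = 0$. This proves the claim.

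It follows that the spaces $V_e = q_e V^\alpha_x$ form a grading $\varepsilon$ over the oriented edges, with projections $q_e p^\alpha_x$. Its push-forward along the origin is $\alpha$. Let $\alpha'$ be its push-forward along the terminus. A non-zero vector in $V_e$ lies in $V^\alpha_x \cap V^{\alpha'}_{x'}$, and its $\beta$-components are at distance $r-1$ from $x'$. Thus $d(\alpha,\alpha') = 1$ and $d(\alpha',\beta) = r-1$. The assertions on commutation follow from the form of the projections of $\varepsilon$.

Suppose that $\gamma$ also satisfies $d(\alpha,\gamma) = 1$ and $d(\gamma,\beta) = r-1$. The construction above, applied to $\alpha$ and $\gamma$, gives a grading $(V'_e)$ over the oriented edges whose two push-forwards are $\alpha$ and $\gamma$. For $e = (x,x')$, a vector in $V'_e$ lies in $V^\alpha_x \cap V^\gamma_{x'}$. Its $\beta$-components are therefore at distance $r$ from $x$ and $r-1$ from $x'$, so they lie in $T_e$. Hence $V'_e \subset V_e$ for all $e$. Equality must hold, and $\gamma = \alpha'$.
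\end{proof}

\begin{prop}\label{prop:tree}
Join $\alpha, \beta \in Y(T)$ by an edge when $d(\alpha,\beta) = 1$.

(i) $Y(T)$ is a tree with path metric $d$, and adjacent gradings commute.

(ii) For every grading $\delta$ of $V$, the elements of $Y(T)$ commuting with $\delta$ form a non-empty subtree.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:step} and (\ref{eq:triangle}), $Y(T)$ is connected with path metric $d$, and adjacent gradings commute. Suppose that $Y(T)$ contains a cycle. Fix a vertex $\beta$ on it, and let $\alpha$ be a vertex of the cycle farthest from $\beta$. By the congruence in (\ref{eq:triangle}), both neighbours of $\alpha$ on the cycle are nearer to $\beta$ than $\alpha$ is. This contradicts the uniqueness in Lemma~\ref{lem:step}, and (i) follows.

The set in (ii) is non-empty by Corollary~\ref{cor:commute}. It contains the segment between any two of its points by Lemma~\ref{lem:step}.
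\end{proof}

\section{Gradings over a product of trees}\label{sec:product}
Let $X = T_1 \times \cdots \times T_n$ be a product of trees, with its natural structure of a cube complex.

\subsection{The median graph of gradings}
In this subsection and the next, $\Gamma$ acts on each $T_i$ without inversions, and $V$ is an absolutely irreducible representation of $\Gamma$ with a support function with values in $X$. A grading of $V$ over $X$ is the same as a tuple $(\alpha_1,\dots,\alpha_n)$ of pairwise commuting gradings $\alpha_i \in Y(T_i)$. We regard the set $Y(X)$ of these gradings as an induced subgraph of $\prod_i Y(T_i)$.

\begin{lem}\label{lem:connected}
For every grading $\delta$ of $V$, the elements of $Y(X)$ commuting with $\delta$ form a non-empty connected subgraph $Y(X)_\delta$.
\end{lem}
\begin{proof}
We use induction on $n$. The case $n = 1$ is Proposition~\ref{prop:tree} (ii). Put $X' = T_1 \times \cdots \times T_{n-1}$, and project $Y(X)_\delta$ to the tree $Y(T_n)_\delta$. The fibre over $\alpha_n$ is $Y(X')_{\delta \times \alpha_n}$, which is non-empty and connected by induction.

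Let $\alpha_n$ and $\alpha_n'$ be adjacent in $Y(T_n)_\delta$. They commute with each other and with $\delta$. By induction, there is $\gamma \in Y(X')$ commuting with $\delta \times \alpha_n \times \alpha_n'$. Then $(\gamma,\alpha_n)$ and $(\gamma,\alpha_n')$ are adjacent vertices of $Y(X)_\delta$. So the fibres over adjacent vertices are joined by an edge, and the lemma follows.
\end{proof}

\begin{lem}\label{lem:median}
The median in $\prod_i Y(T_i)$ of three vertices of $Y(X)$ lies in $Y(X)$.
\end{lem}
\begin{proof}
Since $Y(X)$ is defined by conditions on pairs of coordinates, we may assume that $n = 2$. Let $(\alpha^j,\beta^j)$, $j = 1,2,3$, be vertices of $Y(X)$ with median $(\alpha,\beta)$. Suppose that $\alpha$ and $\beta$ do not commute.

By Proposition~\ref{prop:tree} (ii), the elements of $Y(T_1)$ commuting with $\beta$ lie in a single component $D_1$ of $Y(T_1) \setminus \{\alpha\}$. Likewise, the elements of $Y(T_2)$ commuting with $\alpha$ lie in a single component $D_2$ of $Y(T_2) \setminus \{\beta\}$. Put
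\[
\Sigma = \{ (\alpha',\beta') \in Y(X) \ |\ \alpha' \notin D_1,\ \beta' \notin D_2 \}.
\]
As $\alpha$ is the median of the $\alpha^j$, at most one index $j$ has $\alpha^j \in D_1$. In the same way, at most one has $\beta^j \in D_2$. Hence $\Sigma$ is not empty.

Let $(\alpha',\beta') \in \Sigma$. We have $\alpha' \neq \alpha$, since otherwise $\beta' \in D_2$. Similarly $\beta' \neq \beta$. So no neighbour of $\alpha'$ lies in $D_1$, and no neighbour of $\beta'$ lies in $D_2$. Thus $\Sigma$ is a union of components of $Y(X)$. By Lemma~\ref{lem:connected}, applied to the grading over a point, $\Sigma = Y(X)$. But $Y(X)$ has a vertex with first coordinate $\alpha$ by Corollary~\ref{cor:commute}, and this vertex is not in $\Sigma$. This is a contradiction.
\end{proof}

\begin{thm}\label{thm:median}
The graph $Y(X)$ is non-empty and median. The distance in $Y(X)$ between $\alpha$ and $\beta$ is equal to $d(x,y)$, for any pair $(x,y)$ linked for $(\alpha,\beta)$.
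\end{thm}
\begin{proof}
Write $m$ for the median in $\prod_i Y(T_i)$, and let $\alpha \neq \beta$ be vertices of $Y(X)$. By Lemma~\ref{lem:connected}, there is a path $(\gamma_t)$ from $\alpha$ to $\beta$ in $Y(X)$. By Lemma~\ref{lem:median}, the vertices $m(\alpha,\gamma_t,\beta)$ form a path in $Y(X)$ from $\alpha$ to $\beta$, possibly with repetitions. Each of them lies on a geodesic of the product from $\alpha$ to $\beta$. So the first one different from $\alpha$ is a neighbour of $\alpha$ which is nearer to $\beta$ in the product.

By induction, the distance in $Y(X)$ is $\sum_i d(\alpha_i,\beta_i)$. An isometrically embedded subgraph of a median graph which is closed under medians is median. Finally, if $(x,y)$ is linked for $(\alpha,\beta)$, then $(x_i,y_i)$ is linked for $(\alpha_i,\beta_i)$, so that $d(x,y) = \sum_i d(\alpha_i,\beta_i)$.
\end{proof}

\subsection{Intertwining and conjugacy}
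An {\it inducing pair} for $V$ consists of a vertex $x$ of $X$ and a representation $W$ of $\Gamma_x$ such that $\ind_{\Gamma_x}^\Gamma W \simeq V$. This isomorphism is unique up to a scalar. Hence the conjugacy classes of inducing pairs correspond bijectively to the vertices of $Y(X)$.

We say that $(x,W)$ and $(x',W')$ differ by an {\it elementary move} if $x$ and $x'$ are adjacent and there is a representation of $\Gamma_x \cap \Gamma_{x'}$ which induces $W$ on $\Gamma_x$ and $W'$ on $\Gamma_{x'}$.

\begin{cor}\label{cor:moves}
Take two inducing pairs for $V$, and let $r$ be the distance between linked vertices for the corresponding gradings. Then, up to conjugacy, one pair is obtained from the other by $r$ elementary moves. They are conjugate if and only if $r = 0$.
\end{cor}
\begin{proof}
By Theorem~\ref{thm:median}, it is enough to consider adjacent gradings $\alpha$ and $\alpha'$. They commute, and the non-zero summands of $\alpha \times \alpha'$ are indexed by one orbit of pairs $(x,x')$ of adjacent vertices. For such a pair, $V^\alpha_x \cap V^{\alpha'}_{x'}$ induces both $V^\alpha_x$ and $V^{\alpha'}_{x'}$.
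\end{proof}

\begin{rem}
The graph $Y(X)$ is in general smaller than $\prod_i Y(T_i)$. Suppose that $k$ has characteristic different from $2$, and let $\Gamma$ be generated by
\[
a = \begin{pmatrix} 0 & 1 \\ 1 & 0 \end{pmatrix}, \quad
b = \begin{pmatrix} 1 & 0 \\ 0 & -1 \end{pmatrix},
\]
acting on $V = k^2$. Let $T_1$ and $T_2$ be paths with three vertices. Let $a$ reverse $T_1$ and fix $T_2$, and let $b$ fix $T_1$ and reverse $T_2$. Then each $Y(T_i)$ is a path with three vertices. Its ends are given by the eigenlines of $b$ for $i = 1$, and by those of $a$ for $i = 2$. These do not commute, so $Y(X)$ is a cross with five vertices. Only its centre is fixed by a symmetry exchanging the two factors.
\end{rem}

\subsection{Groups permuting the factors}
\begin{thm}\label{thm:product}
Let a group $G$ act on $X$, so that each element permutes the factors and induces isomorphisms between them. Let $V$ be an absolutely irreducible representation of $G$ which has a support function with values in $X$. Then $V$ has a grading over the set of cubes of $X$. In particular, $V$ is induced from the stabilizer of a cube.
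\end{thm}
\begin{proof}
Let $\Gamma$ be the normal subgroup of finite index which preserves each factor. We may replace each $T_i$ by its barycentric subdivision, since each cube of the subdivided product lies in a unique smallest cube of $X$. So we assume that $\Gamma$ acts without inversions.

By Clifford's theorem, $V$ is semisimple of finite length over $\Gamma$, and its isotypic components form a grading of $V$. Using (\ref{eq:extend}), we may replace $V$ by one component and $G$ by its stabilizer. Thus we assume that $V|_\Gamma$ is a multiple of an irreducible subrepresentation $V_0$.

The space $\End_\Gamma(V) = \Hom_G(\ind_\Gamma^G V, V)$ is finite-dimensional, because $\ind_\Gamma^G V$ has finite length and $\End_G(V) = k$. As $k$ is algebraically closed, $V_0$ is absolutely irreducible. Write $V = V_0 \otimes M$, where $M$ is finite-dimensional and $\End_\Gamma(V) = \End_k(M)$.

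Let $Y$ be the median graph of gradings of the $\Gamma$-module $V_0$ over $X$. Tensoring with $M$, we identify its vertices with those gradings of the $\Gamma$-module $V$ whose projections commute with $\End_\Gamma(V)$. Since $G$ normalizes $\Gamma$ and $\End_\Gamma(V)$, it acts on the vertices of $Y$ by
\[
V^{g\alpha}_{gx} = g V^\alpha_x .
\]
The subgroup $\Gamma$ acts trivially. The action carries linked pairs to linked pairs, so it preserves distances by Theorem~\ref{thm:median}. The cubes of $Y$ have dimension at most $n$. By (C1) and (C3), the finite group $G/\Gamma$ stabilizes a cube of $Y$. Let $Q$ be the set of its vertices.

A cube in a product of trees is a product of vertices and edges. So $Q = \prod_i Q_i$, where $Q_i$ consists of one vertex or of two adjacent vertices of $Y(T_i)$. For $i \neq j$, the elements of $Q_i$ commute with those of $Q_j$, since $Q \subset Y$. The elements of $Q_i$ commute with each other by Proposition~\ref{prop:tree} (i). Hence all the gradings in $Q$ commute, and
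\[
V = \bigoplus_f V_f, \quad V_f = \bigcap_{\alpha \in Q} V^\alpha_{f(\alpha)},
\]
where $f$ runs over the maps from $Q$ to the vertices of $X$.

Suppose that $V_f \neq 0$. Then the $i$-th coordinate of $f(\alpha)$ depends only on $\alpha_i$. If $Q_i$ has two elements, the two values of this coordinate form a linked pair, and so are adjacent. Therefore $f(Q)$ is the set of vertices of a cube $c(f)$ of $X$. For $g \in G$, we have $gV_f = V_{gfg^{-1}}$ and $c(gfg^{-1}) = g\,c(f)$. The spaces $\bigoplus_{c(f) = c} V_f$ form the required grading.
\end{proof}

\section{Cuspidal representations}\label{sec:cusp}
From now on, $G$ is a totally disconnected locally compact group and $Z$ is a closed central subgroup. We assume that $Z$ acts trivially on all the spaces considered. A smooth complex representation of $G$ is called {\it cuspidal} if it is irreducible and admissible, $Z$ acts on it by a unitary character, and its matrix coefficients are compactly supported modulo $Z$. By Schur's lemma, it is absolutely irreducible.

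\subsection{Cube complexes}
\begin{thm}\label{thm:main}
Let $G$ act on a finite-dimensional $\mathrm{CAT}(0)$ cube complex $X$, with open vertex stabilizers. Suppose that $G$ has an open normal subgroup $N$ such that $g\mathfrak{h}$ does not cross $\mathfrak{h}$, for any $g \in N$ and any hyperplane $\mathfrak{h}$. Then every cuspidal representation of $G$ is isomorphic to $\ind_{G_c}^G W$, where $c$ is a cube of $X$ and $W$ is a cuspidal representation of its stabilizer $G_c$.

In particular, if the stabilizers are compact modulo $Z$, then every cuspidal representation of $G$ is induced from a finite-dimensional representation of an open subgroup which is compact modulo $Z$.
\end{thm}
\begin{proof}
Let $V$ be cuspidal. Replacing $N$ by $NZ$, we assume that $N \supset Z$. It suffices to show that $V$ is induced from a subgroup $S \supset Z$ with a bounded orbit in $X$. Indeed, $S$ then lies in some $G_c$ by (C3), and $V \simeq \ind_{G_c}^G W$ by induction in stages. The group $G_c$ is open and $W$ is a direct summand of $V|_{G_c}$, so $W$ is cuspidal. If $G_c$ is compact modulo $Z$, then $W$ is finite-dimensional.

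{\it Step 1: reduction to the case where $G/N$ is finite.}
Let $\lambda$ be a non-zero smooth linear form on $V$. Integrating $\lambda(gv)\overline{\lambda(gw)}$ against a right Haar measure on $G/Z$, we get a $G$-invariant inner product $(v,w)$ on $V$. As $V$ is admissible and $N$ is open, every $N$-subrepresentation has an orthogonal complement. So $V|_N$ is semisimple, and its multiplicities are finite by admissibility.

Let $V'$ be an isotypic component and let $I$ be its stabilizer in $G$. Then $V \simeq \ind_I^G V'$. Choose generators $w_1,\dots,w_m$ of the $N$-module $V'$ and a non-zero $v \in V'$. For each $g \in I$, there are $h \in N$ and $j$ such that $(hgv,w_j) \neq 0$. The supports of these $m$ matrix coefficients meet only finitely many cosets of $N$. Hence $I/N$ is finite, and we may replace $(G,V)$ by $(I,V')$.

{\it Step 2: reduction to a compactly generated group.}
Fix a vertex $x_0$, a smooth linear form $\lambda$ and a vector $v$ with $\lambda(v) \neq 0$. Choose a compact open subgroup $U$ which fixes all three. Let $G_1$ be the subgroup generated by $\{ g \in G\ |\ \lambda(gv) \neq 0\}$. This set contains $UZ$ and is a finite union of cosets of $UZ$. Let $V_1$ be the span of $G_1 v$.

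We have $\lambda(gV_1) = 0$ for $g \notin G_1$. Consider a relation $\sum_j g_j w_j = 0$, with $w_j \in V_1$ and the $g_j$ in distinct cosets of $G_1$. Applying $w \mapsto \lambda(hg_j^{-1}w)$, we get $\lambda(hw_j) = 0$ for $h \in G_1$. The same holds for $h \notin G_1$, so $w_j = 0$ by irreducibility. Thus $V \simeq \ind_{G_1}^G V_1$, and $V_1$ is absolutely irreducible.

{\it Step 3: passage to a product of trees.}
The group $G_1$ is generated by $UZ$ and finitely many elements $g_j$. Let $B$ be a finite connected subgraph of $X$ containing $x_0$ and all $g_jx_0$. Then the graph $G_1B$ is connected. The hyperplanes dual to its edges form finitely many orbits $\mathcal{W}_1,\dots,\mathcal{W}_n$ under the normal subgroup $N \cap G_1$, which has finite index in $G_1$. By hypothesis, no two members of one orbit cross.

The group $G_1$ permutes the $\mathcal{W}_i$, so it acts on $X_1 = \prod_i T(\mathcal{W}_i)$ as in Theorem~\ref{thm:product}. Let $\iota$ be the natural equivariant map from the vertices of $X$ to those of $X_1$. A hyperplane separating two vertices of $G_1B$ is dual to an edge of $G_1B$. By (C4), $\iota$ preserves the distance in $X$ between any two such vertices.

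For $w \in V_1$, put
\[
\supp(w) = \{ g\,\iota(x_0) \ |\ g \in G_1,\ \lambda(g^{-1}w) \neq 0 \}.
\]
This set is finite, because the coefficient is compactly supported modulo $Z$ and $UZ$ fixes $x_0$. It is non-empty for $w \neq 0$, and it defines a support function on $V_1$. By Theorem~\ref{thm:product}, $V_1$ is induced from the stabilizer $S$ in $G_1$ of a cube of $X_1$. The orbit $S\iota(x_0)$ is bounded, and hence so is $Sx_0$. This completes the proof.
\end{proof}

\begin{rem}
Complex coefficients and unitarity were used only in Step~1. If $N$ has finite index, the proof shows that $V$ is induced from some $G_c$ whenever $V$ is an irreducible admissible representation over an algebraically closed field, with a non-zero smooth linear form whose coefficients are compactly supported modulo $Z$.
\end{rem}

The theorem applies to every closed subgroup of the automorphism group of a finite product of locally finite trees, with $N$ the subgroup preserving the factors. It can also be combined with the theorem of Nie \cite[Theorem 1.1]{Nie}. This states that each irreducible supercuspidal complex representation of a connected reductive group over a non-archimedean local field is compactly induced from the stabilizer of a point of the reduced building.

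\begin{cor}
In the situation of Theorem~\ref{thm:main}, suppose that each $G_c$ is either compact modulo $Z$ or isomorphic to the group of points of a connected reductive group over a non-archimedean local field. Then every cuspidal representation of $G$ is induced from an open subgroup which is compact modulo $Z$.
\end{cor}
\begin{proof}
In the second case, the representation $W$ of Theorem~\ref{thm:main} is supercuspidal. So it is induced from an open subgroup which is compact modulo the centre of $G_c$. This centre preserves the support of each matrix coefficient of $W$, and is therefore compact modulo $Z$.
\end{proof}

\subsection{Buildings}
Let $\Delta$ be a building with Coxeter matrix $(m_{st})_{s,t \in \mathcal{I}}$, where $\mathcal{I}$ is finite. A subset $J$ of $\mathcal{I}$ is {\it $2$-spherical} if $m_{st} < \infty$ for all $s, t \in J$. It is {\it spherical} if it generates a finite Coxeter group.

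We define a cube complex $X(\Delta)$. Its vertices are the residues of $2$-spherical type, including the chambers, and its cubes are the intervals $[R,R']$ for inclusion. If $R \subset R'$ have types $J \subset J'$, then this interval is the Boolean lattice on $J' \setminus J$. The construction is the analogue of that of Godelle--Paris \cite{GP} for Artin groups. For right-angled buildings, it is the realization of Davis \cite{Da}.

\begin{lem}\label{lem:building}
The complex $X(\Delta)$ is $\mathrm{CAT}(0)$. A type-preserving automorphism of $\Delta$ does not move any hyperplane of $X(\Delta)$ to one crossing it.
\end{lem}
\begin{proof}
The complex is the geometric realization of the poset of its vertices, in which the residues contained in a given one form a cone. Any two chambers of a residue are joined by a gallery within it. So $X(\Delta)$ is connected, and every loop is homotopic to one which follows a closed gallery.

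Buildings are simply $2$-connected (\cite[Theorem 4.3]{Ro}). It is therefore enough to contract a closed gallery lying in a residue $R$ of rank at most two. If $R$ is of $2$-spherical type, the loop lies in the cone below $R$. Otherwise, the chambers and panels of $R$ form a tree. Hence $X(\Delta)$ is simply connected.

The link of a vertex $R$ of type $J$ is the join of two complexes. The first consists of the subsets $L$ of $\mathcal{I} \setminus J$ for which $J \cup L$ is $2$-spherical, and it is flag by definition. The second is the simplicial complex of the building $R$, and buildings are flag complexes (\cite[3.16]{Ti}). By (C2), $X(\Delta)$ is $\mathrm{CAT}(0)$.

Label an edge $[R,R']$ by the element of $J' \setminus J$. In a square, opposite edges have equal labels and adjacent edges have different labels. So each hyperplane has a label, and crossing hyperplanes have different labels. Type-preserving automorphisms preserve labels.
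\end{proof}

\begin{thm}\label{thm:building}
Let $G$ act on $\Delta$ by automorphisms which may permute the types. Suppose that the type-preserving subgroup and the stabilizers of chambers are open.

(i) Every cuspidal representation of $G$ is compactly induced from the stabilizer of a residue of $2$-spherical type.

(ii) Suppose further that $\Delta$ is locally finite, that the stabilizers of chambers are compact modulo $Z$, and that every $2$-spherical subset of $\mathcal{I}$ is spherical. Then every cuspidal representation of $G$ is induced from an open subgroup which is compact modulo $Z$.
\end{thm}
\begin{proof}
By Lemma~\ref{lem:building}, Theorem~\ref{thm:main} applies to $X(\Delta)$, with $N$ the type-preserving subgroup. The stabilizer of a cube $[R,R']$ is contained in that of $R'$, and (i) follows by induction in stages. Under the hypotheses of (ii), $R'$ has finitely many chambers, so its stabilizer is compact modulo $Z$.
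\end{proof}

\begin{rem}
The condition on $\mathcal{I}$ in (ii) says that the nerve of the Coxeter system is a flag complex. It holds for every right-angled Coxeter system. Thus all cuspidal representations of any closed group of automorphisms of a locally finite right-angled building are compactly induced. This includes the universal groups of such buildings, with arbitrary Weyl group and arbitrary local actions.
\end{rem}

\end{document}
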